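# OPTIMAL UNBIASED TESTING OF A STANDARDIZED MEAN

Claude

*Autonomous unpublished manuscript*

Consider testing $\xi/\sigma\le\theta_0$ from a sample of size $n$ from $N(\xi,\sigma^2)$. For $\theta_0\ne0$, the existence of a uniformly most powerful (UMP) unbiased test is listed as an open question by Lehmann and Romano. We show that the answer depends on $\theta_0$. For $\theta_0<0$ we settle the question at every level: a UMP unbiased test exists if and only if $\alpha\ge\Phi(n^{1/2}\theta_0)$, and the noncentral $t$-test is then UMP among all tests. For $\theta_0>0$ we prove that this test is UMP unbiased whenever $\alpha$ or $\theta_0$ is small enough. The companion question, for the hypothesis $\rho\le\rho_0$ on a normal correlation, has a negative answer for every $\rho_0<0$ at small levels. The method is to mix null distributions so that the likelihood ratio is constant along the boundary of the rejection region.

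**1. Introduction.** Let $X_1,\ldots,X_n$, $n\ge2$, be a sample from $N(\xi,\sigma^2)$ with both parameters unknown, and put $\theta=\xi/\sigma$. The problem is to test
$$H:\theta\le\theta_0\quad\text{vs.}\quad K:\theta>\theta_0$$
at a level $\alpha\in(0,1)$. Hypotheses of this form underlie sampling inspection by variables, one-sided tolerance limits and noninferiority studies with a standardized margin.

Write $s=(\sum X_i^2)^{1/2}$ and $v=\sum X_i/s$, so that $|v|<n^{1/2}$. The pair $(v,s)$ is complete and sufficient. Its density is
$$C_ne^{-n\theta^2/2}\sigma^{-n}\,w(v)\,s^{n-1}\,k_{\theta v}(s/\sigma),\tag{1}$$
where $w(v)=(n-v^2)^{(n-3)/2}$ and
$$k_x(s)=\exp(xs-s^2/2).$$
The noncentral $t$-test $\phi^*$ rejects when $v>c$, with $c$ chosen to give size $\alpha$. It is UMP among scale invariant tests. Its power depends only on $\theta$ and has a positive derivative. If $\Phi$ denotes the standard normal c.d.f., then
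$$c>0\quad\text{if and only if}\quad\alpha<\Phi(n^{1/2}\theta_0).\tag{2}$$

EXAMPLE 1.1 (*Student's hypothesis*). If $\theta_0=0$, then $s$ is complete and sufficient on the boundary of $H$. Conditioning on $s$ shows that $\phi^*$ is UMP unbiased. Lehmann and Stein [5] showed that it is UMP among all tests if $\alpha\ge1/2$, and not otherwise.

If $\theta_0\neq0$, the boundary is a curved exponential family, and no such conditioning is available. The same difficulty arises for the hypothesis $\rho\le\rho_0$, $\rho_0\ne0$, on a bivariate normal correlation. Section 6.6 of [4] records the existence of a UMP unbiased test as an open question for both problems. Similar tests in incomplete families were constructed by Wijsman [12] and studied at length by Linnik [6], and McCormack [8] has recently treated unbiased tests in discrete models. To our knowledge, neither problem has been decided for any nonzero $\theta_0$ or $\rho_0$.

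Our starting point is the argument of Romano [9] for equivalence hypotheses. He fixes an alternative and mixes two null distributions. The weight depends on the alternative, and it is chosen so that the likelihood ratio takes the same value at both ends of a given rejection interval. Here the two endpoints are replaced by the curve $v=c$, and we seek a mixture over $\sigma$ that matches the alternative density along this whole curve. On one side the weights are given by a first passage time. On the other they are not a measure, and a reflection principle is needed.

Section 2 solves the problem for $\theta_0<0$. Section 3 treats $\theta_0>0$ and completes the solution for all $\theta_0$ at small levels. Section 4 concerns the correlation coefficient. The results do not cover every case. For $\theta_0>0$ at an arbitrary level, optimality is proved only against an initial interval of values of $\theta$. For the correlation, only $\rho_0<0$ and small $\alpha$ are treated.

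**2. Negative values of $\theta_0$.** Let $Y$ be the Ornstein–Uhlenbeck process with generator $L=\partial_x^2-x\partial_x$. For $x\le a$, let $\zeta(x,a)$ be its first passage time from $x$ to $a$. This time is finite almost surely, and it is an unbounded random variable if $x<a$. Identity (3) below is a form of the martingale identity for square-root boundaries; see [1] and [11].

LEMMA 2.1. *Let $x\le a$, $\zeta=\zeta(x,a)$ and $s>0$. Then*
$$k_x(s)=E\,k_a(se^{\zeta}).\tag{3}$$
*Moreover, $k_{\gamma x}(s)\le E\,k_{\gamma a}(se^\zeta)$ for every $\gamma\ge1$.*

PROOF. Differentiation gives
$$(L+s\partial_s)\,k_{\gamma x}(s)=(\gamma^2-1)s^2k_{\gamma x}(s).\tag{4}$$
Hence $k_{\gamma Y_t}(se^t)$ is a local submartingale for $\gamma\geq 1$, and a local martingale for $\gamma=1$. Up to time $\zeta$ it is bounded by $\exp(\gamma^2a^2/2)$. Apply optional stopping. □

The next lemma will be used to prove nonexistence.

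LEMMA 2.2. *Suppose a bounded function $D(v,s)$ is nonnegative for $v\le c$ and nonpositive for $v>c$. Suppose $E_{\theta_0,\sigma}D=0$ for all $\sigma$, and $E_{\theta,\sigma}D>0$ at some alternative. Then no UMP unbiased test exists.*

PROOF. Assume $|D|\le1$, so that $\phi^*+\eta D$ is a test for $0<\eta\le1$. The score for $\theta$ has a bounded first absolute moment. Therefore
$$|E_{\theta,\sigma}D|\le C\min(1,|\theta-\theta_0|)$$
uniformly in $\sigma$. On the other hand, $|E_\theta\phi^*-\alpha|$ is at least a positive multiple of $\min(1,|\theta-\theta_0|)$. Thus $\phi^*+\eta D$ is unbiased for small $\eta$, and it is more powerful than $\phi^*$ somewhere.

A UMP unbiased test could be taken to depend on $(v,s)$ only, and it would be unique by completeness. It would therefore coincide with the UMP invariant test $\phi^*$, by Section 6.5 and Theorem 6.6.1 of [4]. This is a contradiction. □

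THEOREM 2.1. *Let $\theta_0<0$.*

(i) *If $\alpha\ge\Phi(n^{1/2}\theta_0)$, then $\phi^*$ is UMP among all level $\alpha$ tests, and hence UMP unbiased.*

(ii) *If $\alpha<\Phi(n^{1/2}\theta_0)$, then no UMP unbiased level $\alpha$ test exists.*

PROOF. (i) Here $c\le0$, by (2). Fix an alternative $(\theta,\sigma)$; by rescaling, assume $\sigma=1$. Since $\theta c\le\theta_0c$, we may put $\zeta=\zeta(\theta c,\theta_0c)$ and
$$m(v,s)=E\,k_{\theta_0v}(se^\zeta).$$
By (1), $w(v)s^{n-1}m(v,s)$ is a positive multiple of a mixture of densities with $\theta=\theta_0$. The ratio
$$\frac{m(v,s)}{k_{\theta v}(s)}=E\exp\{(\theta_0e^\zeta-\theta)vs-(e^{2\zeta}-1)s^2/2\}$$
is strictly decreasing in $v$, because $\theta_0e^\zeta\le\theta_0<\theta$. By (3) it equals $1$ at $v=c$, for every $s$.

So $\phi^*$ is the Neyman–Pearson test of this mixture against the alternative. It has size $\alpha$ under each component of the mixture and level $\alpha$ on $H$. It is therefore most powerful for $H$, and it does not depend on the alternative.

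(ii) Now $c>0$. Choose closed intervals $I\subset(0,c)$ and $I+d\subset(c,n^{1/2})$ of positive length. For $v\in I$ we have $\theta_0(v+d)<\theta_0v$. Put $\zeta_v=\zeta(\theta_0(v+d),\theta_0v)$ and
$$h(v,s)=\mathbf 1\{v\in I\}\,P\{1\le se^{-\zeta_v}\le2\}.$$
Define
$$D(v,s)=\frac{h(v,s)-\mathbf 1\{v\in I+d,\ 1\le s\le2\}}{w(v)s^n}.$$
Since $h$ vanishes for $s<1$, the function $D$ is bounded. It has the signs required in Lemma 2.2. By (3), for $v\in I$ and every $\sigma$,
$$\int_0^\infty h(v,s)k_{\theta_0v}(s/\sigma)\frac{ds}s=\int_1^2E\,k_{\theta_0v}(se^{\zeta_v}/\sigma)\frac{ds}s=\int_1^2k_{\theta_0(v+d)}(s/\sigma)\frac{ds}s .$$
Hence $E_{\theta_0,\sigma}D=0$.

Finally, take $\sigma=1$ and let $\theta\to\infty$. Apart from a common factor, the negative part of $D$ contributes $O(\exp(2n^{1/2}\theta))$ to $E_{\theta,1}D$. Because $\zeta_v$ is unbounded, $h$ is positive on a set of positive measure where $vs>3n^{1/2}$. The positive part therefore contributes at least a constant times $\exp(3n^{1/2}\theta)$. So $E_{\theta,1}D>0$ for large $\theta$, and Lemma 2.2 applies. □

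EXAMPLE 2.1 (*Noninferiority*). Take $\theta_0=-0.3$ and $\alpha=0.05$. If $n\le30$, no UMP unbiased test exists. If $n\ge31$, the noncentral $t$-test is UMP without any restriction to invariant or unbiased tests.

**3. Positive values of $\theta_0$.** Throughout this section $\theta_0>0$ and $\alpha<\Phi(n^{1/2}\theta_0)$, so that $c>0$. This includes all $\alpha\le1/2$.

THEOREM 3.1. *There is an absolute constant $\varepsilon>0$ with the following property. Among all tests with rejection probability $\alpha$ on the boundary $\theta=\theta_0$, and in particular among all unbiased level $\alpha$ tests, $\phi^*$ is most powerful against every alternative $(\theta,\sigma)$ satisfying*
$$\min\{\theta_0^2(n-c^2),\ c^2(\theta^2-\theta_0^2)\}\le\varepsilon.\tag{5}$$
*Thus $\phi^*$ is UMP unbiased whenever $\theta_0^2(n-c^2)\le\varepsilon$.*

We first describe the function that takes the place of the least favorable mixture, and deduce the theorem from its sign. The sign is established in Section 3.2.

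3.1. *Matching the alternative on the boundary.* For $f$ with $\|f\|=\int_0^\infty|f(s)|s^{n-1}ds<\infty$, define the Mellin transform
$$\hat f(z)=\int_0^\infty f(s)s^{z-1}ds,\qquad \operatorname{Re}z=n.$$
Write $M_x=\hat k_x$. By (3),
$$M_x(z)=M_a(z)\,Ee^{-z\zeta(x,a)},\qquad x\le a.\tag{6}$$
It follows that $M_a(z)\ne0$. Otherwise $M_x(z)$ would vanish for all $x\le a$, although as a function of $x$ it is the Laplace transform of a nonzero function.

LEMMA 3.1. *There is an absolute constant $\varepsilon\in(0,1)$ with the following property. Let $0<a<b$, and let $x$ be real. If $x>a$, assume $\min(x,b)^2-a^2\le\varepsilon$. Then there is a function $U_x$ with*
$$\hat U_x=M_{xb/a}-\frac{M_xM_b}{M_a},\tag{7}$$
*such that $U_x\le0$ if $x\le a$ and $U_x\ge0$ if $x>a$. The function $U_x(s)$ is jointly measurable, and $\|U_x\|$ is bounded for bounded $x$.*

PROOF OF THEOREM 3.1. Fix $\theta$ satisfying (5), and put $a=\theta_0c$ and $b=\theta c$. Lemma 3.1 applies to $x=\theta_0v$ for all $|v|<n^{1/2}$, and $xb/a=\theta v$. Put $W_x=k_{xb/a}-U_x$. Then $M_a\hat W_x=M_bM_x$, that is,
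$$\int_0^\infty k_a(t)W_x(s/t)\frac{dt}t=\int_0^\infty k_b(t)k_x(s/t)\frac{dt}t.\tag{8}$$

Let $\phi(v,s)$ have rejection probability $\alpha$ on the boundary, and set $D=\phi-\phi^*$. Define
$$A(u)=u^n\iint D(v,s)\,W_{\theta_0v}(us)\,w(v)s^{n-1}\,ds\,dv .$$
This function is bounded and continuous. By (1), the same integral with $k_{\theta_0v}$ in place of $W_{\theta_0v}$ vanishes for all $u$. Hence (8) gives
$$\int_0^\infty t^nk_a(t)A(u/t)\frac{dt}t=0\qquad\text{for all }u>0.$$

In the variable $\log t$, this is a convolution with an integrable kernel whose Fourier transform $M_a$ has no zeros. By Wiener's theorem ([10], Chapter 9), such a kernel annihilates no nonzero bounded function. So $A=0$.

Consequently $E_{\theta,\sigma}D$ is a positive multiple of
$$\iint D(v,s)\,U_{\theta_0v}(s/\sigma)\,w(v)s^{n-1}\,ds\,dv .$$
For $v\le c$ we have $D\ge0$ and $U_{\theta_0v}\le0$. For $v>c$ both signs are reversed. Thus $E_{\theta,\sigma}D\le0$. □

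Combining the two theorems gives a complete answer at small levels.

COROLLARY 3.1. *Let $\alpha\le\frac12P\{\chi^2_{n-1}\le\varepsilon\}$, and let $\theta_0$ be any real number. A UMP unbiased level $\alpha$ test fails to exist if and only if*
$$\Phi^{-1}(\alpha)<n^{1/2}\theta_0<0 .$$
*In all other cases $\phi^*$ is UMP unbiased.*

PROOF. Only $\theta_0>0$ needs comment. Put $\nu=n-1$ and $\delta=n^{1/2}\theta_0$. Let $t_\alpha>0$ be the critical value of the $t$-statistic, so that $c^2=nt_\alpha^2/(\nu+t_\alpha^2)$. Then $\theta_0^2(n-c^2)\le\nu\delta^2/t_\alpha^2$. If $N$ is standard normal and independent of $\chi^2_\nu$, then
$$\alpha=P\{N+\delta>t_\alpha(\chi^2_\nu/\nu)^{1/2}\}\ge\tfrac12P\{\chi^2_\nu<\nu\delta^2/t_\alpha^2\}.$$
Hence $\nu\delta^2/t_\alpha^2\le\varepsilon$, and Theorem 3.1 applies. □

REMARK 3.1. Theorem 3.1 also shows that $\phi^*$ is UMP unbiased at every level $\alpha\le1/2$ if $0<n\theta_0^2\le\varepsilon$. By Theorem 2.1, the opposite holds for negative $\theta_0$ near zero when $\alpha<1/2$. So the classical optimality of Student's test survives a small change of $\theta_0$ in one direction only.

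3.2. *Proof of Lemma 3.1.* Put $\gamma=b/a>1$. If $x\le a$, take
$$U_x(s)=k_{\gamma x}(s)-E\,k_b(se^{\zeta(x,a)}).$$
Then (7) follows from (6), and $U_x\le0$ by Lemma 2.1.

Now let $x>a$. The right-hand side of (7) is symmetric in $x$ and $b$, so we may assume $x^2-a^2\le\varepsilon$. With $y=x-a$, this implies
$$y^2\le xy\le\varepsilon.\tag{9}$$
Below, $C$ denotes an absolute constant that may change from line to line.

*Step* 1. *A positive reflection operator.* We use a transformation operator of the kind familiar in Sturm–Liouville theory [7]. What matters is that its kernel is nonnegative.

Put $q(x)=x^2/4-1/2$. Let $K(y,\eta)$, $0\le\eta\le y$, solve
$$K_{yy}-K_{\eta\eta}=[q(a+y)-q(a-\eta)]K,\qquad K(y,0)=0,\qquad K(y,y)=ay^2/4 .$$
In the coordinates $p=(y+\eta)/2$ and $r=(y-\eta)/2$, this problem is the Volterra equation
$$K(p,r)=\frac a4(p^2-r^2)+\int_r^p\!\int_0^rp'(a+r')K(p',r')\,dr'\,dp'.$$
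Successive approximation converges. Since $a>0$, every term is nonnegative, so $K\ge0$. It also gives $K(y,\eta)\le\frac14ay^2\exp(xy^3)$. By (9), $\int_0^yK(y,\eta)\,d\eta\le1$.

Define
$$Tg(y)=g(y)+\int_0^yK(y,\eta)g(\eta)\,d\eta.$$
If $g(0)=0$, then $Tg(0)=0$ and $(Tg)'(0)=g'(0)$. Two integrations by parts then give
$$(Tg)''-q(a+\cdot)\,Tg=T[\,g''-q(a-\cdot)g\,].\tag{10}$$

*Step* 2. *A formula for $U_x$.* Fix $z$, and let $u(x)$ be $e^{-x^2/4}$ times the right-hand side of (7). Then $u(a)=0$. By (4),
$$u''-(q+z)u=\hat f_x(z),\qquad\text{where } f_x(s)=(\gamma^2-1)e^{-x^2/4}s^2k_{\gamma x}(s).$$
The function $u(a+y)+T[u(a-\cdot)](y)$ vanishes at $y=0$, together with its derivative. Apply (10) and variation of constants to obtain
$$u(a+y)=-T[u(a-\cdot)](y)+\int_0^yS(a+y,a+\eta;z)\hat F_\eta(z)\,d\eta.\tag{11}$$
Here
$$F_\eta=f_{a+\eta}+T[f_{a-\cdot}](\eta),$$
and $S(x,x';z)$ solves $S_{xx}=(q(x)+z)S$ with $S=0$ and $S_x=1$ at $x=x'$.

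Each $F_\eta$ is a nonnegative mixture of the functions $g_B(s)=s^2k_B(s)$ with $|B|\le\gamma x$. Multiplication of a Mellin transform by $z$ corresponds to the operator $Z=-s\,d/ds$. We now check that $S(x,x';Z)$, defined by its power series in $Z$, can be applied to $g_B$.

Put
$$\ell=x-x'\in[0,y],\qquad \omega^2=\gamma xs+s^2,\qquad \mu^2=2+2\omega^2.$$
For complex $|t|\le1/2$ we have $|g_B(se^t)|\le g_B(s)\exp(\mu^2|t|)$. Cauchy's inequality on the circle of radius $\min(1/2,j/\mu^2)$ yields
$$|Z^jg_B|\le[e(\mu^2+2j)]^j\,g_B .$$
By Picard iteration, the power series of $S-\ell$ in $z$ is dominated coefficientwise by
$$\sum_{m\ge1}\frac{\ell^{2m+1}(Q+z)^m}{(2m+1)!},\qquad Q=\frac{x^2}4+\frac12.$$
So the series defining $G=S(x,x';Z)g_B/g_B$ converges absolutely. Using (9),
$$|G-\ell|\le\sum_{m\ge1}\frac{\ell^{2m+1}(Q+e\mu^2+2em)^m}{(2m+1)!}\le C\ell(\varepsilon+\ell^2\omega^2)e^{C\ell\omega}.\tag{12}$$

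The same bound gives convergence in the norm $\|\cdot\|$, so Mellin transforms may be taken term by term. In view of (11), we obtain (7), together with the asserted measurability and norm bounds, by defining
$$e^{-x^2/4}U_x=-T\big[e^{-(a-\cdot)^2/4}U_{a-\cdot}\big](y)+R,\qquad R=\int_0^yS(x,a+\eta;Z)F_\eta\,d\eta .$$
The first term is nonnegative, because $K\ge0$ and $U_{a-\eta}\le0$. It remains to prove $R(s)\ge0$.

*Step* 3. *The sign of $R$.* Fix $s$, and put $\lambda=\gamma s$ and $\tau=\lambda y$. There are three cases.

*Case* 1. Suppose $\gamma\le\varepsilon^{-1/2}$. Consider
$$J(x,B)=e^{-B^2/4}s^{-2}S(x,x';Z)g_B(s)=e^{-B^2/4}S(x,x';Z-2)k_B(s).$$
Since $Zk_B=(\partial_B^2-B\partial_B)k_B$, this function solves the wave equation
$$J_{xx}-J_{BB}=VJ,\qquad V=(x^2-B^2)/4-2 .$$
At $x=x'$ it satisfies $J=0$ and $J_x=e^{-B^2/4}k_B(s)>0$.

Riemann's formula ([2], Chapter V) expresses $J$ as the integral of these initial data against the Riemann function. By its Neumann series, that function differs from $1$ by at most $\exp(\ell^2\sup|V|)-1$. The supremum is over the characteristic triangle, where
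$$\ell^2|V|\le\ell^2\big[x^2/4+(\gamma x+\ell)^2/4+2\big]\le C\varepsilon .$$
For small $\varepsilon$ the Riemann function is therefore positive. Hence $G\ge0$ for all the relevant $x'$ and $B$, and $R\ge0$.

*Case* 2. Suppose $\gamma>\varepsilon^{-1/2}$ and $\tau\le\varepsilon^{-1/4}$. Then
$$y^2\omega^2=xy\tau+\tau^2/\gamma^2\le\varepsilon(\tau+\tau^2)\le2\varepsilon^{1/2}.\tag{13}$$
For small $\varepsilon$, (12) again gives $G\ge0$, and so $R\ge0$.

*Case* 3. Suppose $\gamma>\varepsilon^{-1/2}$ and $\tau>\varepsilon^{-1/4}$. The first inequality in (13) still holds, and it gives $\omega\le(2\varepsilon)^{1/2}\lambda$. Also,
$$e^{-\lambda\ell}f_x\le f_{x-\ell}\le e^{\varepsilon/4}e^{-\lambda\ell}f_x .$$
By (12), with $t=\lambda\ell$, the terms $f_{a+\eta}$ contribute to $R$ at least
$$\frac{f_x}{\lambda^2}\left[\int_0^\tau te^{-t}\,dt-C\varepsilon\int_0^\infty t(1+t^2)e^{-t/2}\,dt\right]\ge\frac{f_x}{2\lambda^2},$$
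provided $\varepsilon$ is small.

For the reflected terms, (9) gives $f_{a-\eta}\le e^{\varepsilon}e^{-\tau}f_x$ for $0\le\eta\le y$. The operator $T$ has total mass at most $2$, and (12) gives $|G|\le Cy(1+\tau^2)e^{\tau/2}$. The contribution of these terms is therefore at most
$$C\,\frac{f_x}{\lambda^2}\,\tau^2(1+\tau^2)e^{-\tau/2}$$
in absolute value. Since $\tau>\varepsilon^{-1/4}$, this is less than $f_x/(2\lambda^2)$ for small $\varepsilon$. Thus $R\ge0$ in all three cases. □

REMARK 3.2. If Lemma 3.1 held without the restriction on $\min(x,b)$, the proof of Theorem 3.1 would show that $\phi^*$ is UMP unbiased for all $\theta_0>0$ and $\alpha\le1/2$. We have not proved this.

**4. The correlation coefficient.** Now consider a sample of size $n\ge3$ from a bivariate normal distribution with all five parameters unknown. We test $\rho\le\rho_0$ against $\rho>\rho_0$. The UMP invariant test rejects when the sample correlation $r$ exceeds a constant $c$, and $c\to1$ as $\alpha\to0$.

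Lemma 2.2 and its proof apply with $r$ in place of $v$. Indeed, the score for $\rho$ has a bounded first absolute moment near $\rho_0$, uniformly in the other parameters. The power of the invariant test is increasing and has a positive derivative at $\rho_0$, by the monotone likelihood ratio of $r$.

THEOREM 4.1. *For every $n\ge3$ and $\rho_0\in(-1,0)$, there is an $\alpha_1>0$ such that no UMP unbiased level $\alpha$ test exists for $\alpha<\alpha_1$.*

PROOF. Put $\nu=n-1$. Let $t$ be the logarithm of the ratio of the sample standard deviations, and let $t_0$ be its population counterpart. The Wishart density shows that $(r,t)$ has density
$$C_n'(1-\rho^2)^{\nu/2}(1-r^2)^{(\nu-3)/2}\kappa_{\rho r}(t-t_0),\qquad\kappa_x(t)=(\cosh t-x)^{-\nu}.$$
Direct differentiation gives
$$(1-x^2)\partial_x^2\kappa-(2\nu+1)x\,\partial_x\kappa+\partial_t^2\kappa=\nu^2\kappa .$$

Take $r_0=c+(1-c)/2$ and $r_1=c-(1-c)/2$, with $c$ close to $1$. Put $x_i=\rho_0r_i$. Then $x_0<x_1<0$, and $d=x_1-x_0=|\rho_0|(1-c)$.

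The diffusion on $(-1,1)$ with generator $(1-x^2)\partial_x^2-(2\nu+1)x\partial_x$ is positive recurrent and does not reach $\pm1$. Let $\zeta$ be its passage time from $x_0$ to $x_1$. Run an independent Brownian motion with generator $\partial_t^2$. Since $\kappa_x\le1$ for $x\le0$, optional stopping gives
$$\kappa_{x_0}(t)=\int\kappa_{x_1}(t+u)h(u)\,du,\qquad h(u)=E\big[e^{-\nu^2\zeta}(4\pi\zeta)^{-1/2}e^{-u^2/(4\zeta)}\big].\tag{14}$$

We claim that, for $c$ close to $1$,
$$\int\kappa_{cr_1}(1+u)h(u)\,du>\kappa_{cr_0}(1).\tag{15}$$
In the following estimates, the positive constants $C$ and $C_i$ depend only on $\nu$ and $\rho_0$.

The points $x_0$ and $x_1$ stay in a compact subset of $(-1,1)$. The usual formula in terms of scale and speed gives $E\zeta\le Cd$. With probability at least a constant times $d$, the diffusion reaches a fixed lower level before $x_1$. Hence $P\{\zeta\ge1\}\ge C_1d$. By Markov's inequality, $P\{1\le\zeta\le C_2\}\ge C_1d/2$ for a suitable $C_2$. It follows that $h(u)\ge C_3d$ for $|u|\le2$.

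Let $\chi$ be a smooth function with values in $[0,1]$, equal to $1$ on $[-1/4,1/4]$ and to $0$ outside $[-1/2,1/2]$. The function $(1-\chi)\kappa_{cr_1}$ and its second derivative are bounded uniformly in $c$. Its contribution to the left-hand side of (15) is therefore at least
$$\kappa_{cr_1}(1)-CE\zeta\ \ge\ \kappa_{cr_0}(1)-Cd .$$
The remaining part contributes at least
$$C_3d\int_{-1/4}^{1/4}\kappa_{cr_1}(t)\,dt .$$
The last integral tends to infinity as $c\to1$. This proves (15).

Fix such a $c$. Let $N$ be Lebesgue measure on a small rectangle around $(r_0,1)$ in the $(r,t)$-plane. Form a measure $P$ by moving each point $(r,t)$ to $(r-r_0+r_1,\,t+u)$ with weight $h_r(u)\,du$. Here $h_r$ is the kernel in (14) for the pair $\rho_0r$ and $\rho_0(r-r_0+r_1)$.

The measure $N$ is carried by the rejection region, and $P$ by the acceptance region. Both have densities at most $1$, and both are supported where $r$ is bounded away from $\pm1$. Let $D$ be the density of $P-N$ divided by $(1-r^2)^{(\nu-3)/2}$. Then $D$ is bounded and has the required signs.

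By (14), $D$ has expectation zero whenever $\rho=\rho_0$. By (15) and continuity, it has positive expectation at the alternative $\rho=c$, $t_0=0$, provided the rectangle is small enough. Lemma 2.2 completes the proof. □
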